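# A short proof that the group algebra of SL₂(𝔬/𝔭ʳ) depends on the characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hassain proved that if $\mathfrak o$ is a 2-adic ring of integers with ramification index $e$ and residue field $\mathbb F_q$, then $\mathrm{SL}_2(\mathfrak o/\mathfrak p^r)$ and $\mathrm{SL}_2(\mathbb F_q[t]/(t^r))$ have non-isomorphic complex group algebras for all $r\ge 2e+2$. We give a short proof that uses only $2\times2$ matrices and textbook Clifford theory. A supplement lowers the bound to $2e+1$ and also distinguishes different ramification indices.

## 1. Introduction

Let $\mathfrak o$ be a compact discrete valuation ring with uniformizer $\pi$ and residue field $\mathbb F_q$, where $q$ is even. Let $e=e(\mathfrak o)$ be the valuation of $2$. In characteristic zero, $e$ is the ramification index. In characteristic two, $e=\infty$ and $\mathfrak o\cong\mathbb F_q[[t]]$. Put
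$$\mathfrak o_m=\mathfrak o/\pi^m\mathfrak o,\qquad G_m=\mathrm{SL}_2(\mathfrak o_m).$$
The reduction maps between these groups are surjective, and $|G_m|=(q^2-1)q^{3m-2}$.

**Theorem 1** (Hassain [H, Theorem 1.1]). *Let $\mathfrak o$ have characteristic zero and let $\mathfrak o'=\mathbb F_q[[t]]$. Then $\mathbb C[\mathrm{SL}_2(\mathfrak o_r)]\not\cong\mathbb C[\mathrm{SL}_2(\mathfrak o'_r)]$ for every $r\ge 2e(\mathfrak o)+2$.*

**Previous work.** Hassain and Singla [HS] proved this for even $r$, by counting the representations of largest degree. Hassain proved it in general, by counting the representations of degree $(q-1)q^{2\lfloor r/2\rfloor-1}$. His proof uses orbit counts from [HS] and his construction of representations for odd $r$. That construction relies on the extension criteria [HS, Theorems 5.2 and 5.18] and on an extension theorem of Stasinski and Stevens [SS]. The 2026 overview in [Si, Remark 4.1] records these two results, and I know of no other proof of Theorem 1. For $r=2$ the algebras are isomorphic [St].

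**What is new.** We weight each character by the square of its degree. The total weight of the *elliptic* characters of each level is then independent of the ring, simply by Frobenius reciprocity. So there is no need to count orbits or representations. It suffices to exhibit one elliptic character of unusually small degree at the single level $2e+2$, and this settles all $r\ge2e+2$ at once. We neither use nor reprove the construction of all representations in [H] and [HS].

The proof occupies Sections 2 and 3. Section 4, which is not needed for Theorem 1, proves a strengthening that appears to be new.

**Theorem 2.** *Let $\mathfrak o$ and $\mathfrak o'$ both have residue field $\mathbb F_q$, with $e(\mathfrak o)<e(\mathfrak o')\le\infty$. Then $\mathbb C[\mathrm{SL}_2(\mathfrak o_r)]\not\cong\mathbb C[\mathrm{SL}_2(\mathfrak o'_r)]$ for every $r\ge 2e(\mathfrak o)+1$.*

By [St], this bound is sharp when $e(\mathfrak o)=1$. Individual small cases, such as $q=2$ and $r=3$, can also be checked by computer; compare [R].

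**Credit.** The characters $\psi_A$, their stabilizers, and the Heisenberg-group argument in Step 3 below are standard tools; see [Hi], [SS] and [HS]. The idea of recognizing elliptic characters by divisibility of their degrees comes from [H, Section 6].

**Background.** Let $N$ be a normal subgroup of a finite group $G$, and let $\phi\in\operatorname{Irr}(N)$ have stabilizer $S$. Write $\operatorname{Irr}(G\mid\phi)$ for the irreducible characters of $G$ lying over $\phi$. Beyond basic character theory, we use two facts.

* **(C1)** For $\chi\in\operatorname{Irr}(G\mid\phi)$, the constituents of $\chi|_N$ are the $G$-conjugates of $\phi$. Induction is a bijection $\operatorname{Irr}(S\mid\phi)\to\operatorname{Irr}(G\mid\phi)$. In particular, the orbit size $[G:S]$ divides $\chi(1)$. [I, 6.2 and 6.11]
* **(C2)** If $S=G$ and $G/N$ is cyclic, then $\operatorname{Irr}(G\mid\phi)$ consists of exactly $[G:N]$ characters, all of which extend $\phi$. [I, 11.22 and 6.17]

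We identify scalars with scalar matrices and write $[g,h]=ghg^{-1}h^{-1}$.

## 2. The weighted count

Fix $m\ge2$, and put $R=\mathfrak o_m$, $G=G_m$ and $K_i=\ker(G\to G_i)$. Fix an additive character $\psi$ of $R$ that is nontrivial on $\pi^{m-1}R$. When $\mathfrak o=\mathbb F_q[[t]]$, we take $\psi$ to depend only on the coefficient of $t^{m-1}$. Every additive character of $\mathfrak o_i$, for $i\le m$, has the form $x\mapsto\psi(\pi^{m-i}ax)$ for a unique $a\in\mathfrak o_i$.

For $1\le i\le m/2$, the map $X\mapsto1+\pi^{m-i}X$ identifies the additive group of trace-zero matrices over $\mathfrak o_i$ with $K_{m-i}$. Hence the irreducible characters of $K_{m-i}$ are
$$\psi_A(k)=\psi\big(\operatorname{tr}(A(k-1))\big),\qquad A\in M_2(R).$$
Two matrices give the same character exactly when their difference is scalar modulo $\pi^i$. The action of $G$ on these characters is conjugation of $A$.

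Call $A$, and also $\psi_A$, *elliptic* if the characteristic polynomial of $A$ is irreducible modulo $\pi$. This property is preserved by conjugation and by adding scalars. Call $\chi\in\operatorname{Irr}(G_m)$ *elliptic* if it lies over an elliptic character of $K_{m-1}$. Such a $\chi$ does not factor through $G_{m-1}$.

**Lemma 3.**

(a) *The sum $E_m$ of $\chi(1)^2$ over the elliptic characters of $G_m$ depends only on $q$ and $m$.*

(b) *If $\chi\in\operatorname{Irr}(G_m)$ is not elliptic and does not factor through $G_{m-1}$, then $q+1$ divides $\chi(1)$.*

*Proof.* Identify $\operatorname{Irr}(K_{m-1})$ with $M_2(\mathbb F_q)$ modulo scalars.

(a) Frobenius reciprocity gives
$$\sum_{\phi\ \mathrm{elliptic}}\operatorname{Ind}_{K_{m-1}}^{G}\phi=\sum_{\chi\ \mathrm{elliptic}}\chi(1)\,\chi .$$
Evaluating at $1$ shows that $E_m$ is $|G_{m-1}|$ times the number of elliptic $\phi$. That number depends only on $q$.

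(b) Let $\Omega$ be the orbit lying under $\chi$. Its members are neither scalar nor elliptic, so they all have the same number $c\in\{1,2\}$ of eigenlines in $\mathbb F_q^2$. Count the pairs consisting of a member of $\Omega$ and one of its eigenlines. Since $G$ is transitive on the $q+1$ lines, $q+1$ divides $c|\Omega|$. As $q+1$ is odd, it divides $|\Omega|$, which divides $\chi(1)$ by (C1). ∎

Put $d_m=(q-1)q^{m-1}$, and let $s_m=s_m(\mathfrak o)$ be the number of elliptic characters of $G_m$ of degree $d_m/2$. Section 3 proves the following.

**Proposition 4.**

(a) *Every elliptic character of $G_m$ has degree $d_m$ or $d_m/2$.*

(b) *If $m\ge2e+2$, then $s_m=0$.*

(c) *If $\mathfrak o=\mathbb F_q[[t]]$ and $m$ is even, then $s_m>0$.*

**Proof of Theorem 1.** For either ring and for $3\le n\le r$, we claim that
$$\sum_{\substack{\chi\in\operatorname{Irr}(G_r)\\ \chi(1)\ge d_n,\ \ (q+1)\nmid\chi(1)}}\chi(1)^2\;=\;E_n+\dots+E_r-s_n\,(d_n/2)^2. \tag{1}$$

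Regard each $\chi$ as a character of $G_m$ with $m\ge1$ minimal, and call $m$ its *level*. Characters of level $1$ do not contribute to the left side, because $|G_1|<q^3<d_n^2$. Non-elliptic characters of higher level do not contribute, by Lemma 3(b).

An elliptic character of level $m$ has degree $d_m$ or $d_m/2$, and both numbers are coprime to $q+1$. Its degree is less than $d_n$ if $m<n$, and at least $d_n$ if $m>n$. So the contributing characters are the elliptic ones of levels $n,\dots,r$, except for the $s_n$ characters of level $n$ and degree $d_n/2$. This proves (1).

By Wedderburn's theorem, the left side of (1) depends only on the algebra $\mathbb C[G_r]$. By Lemma 3(a), an isomorphism of the two group algebras would therefore force
$$s_n(\mathfrak o)=s_n(\mathfrak o')\qquad\text{for all }3\le n\le r. \tag{2}$$
But for $n=2e(\mathfrak o)+2$, Proposition 4 gives $s_n(\mathfrak o)=0<s_n(\mathfrak o')$. ∎

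## 3. Proof of Proposition 4

Put $l=\lfloor m/2\rfloor$ and $N=K_{m-l}$. Since $N\supseteq K_{m-1}$, the elliptic characters of $G$ are those lying over some elliptic $\psi_A\in\operatorname{Irr}(N)$. Fix such an $A$, with trace $\tau$ and determinant $\delta$. The trace $\tau$ is a unit, because every polynomial $x^2+c$ over $\mathbb F_q$ is reducible.

### Step 1. The centralizer

For $1\le i\le m$, let $T_i$ be the centralizer of $A \bmod \pi^i$ in $G_i$, and put $T=T_m$. Since $A$ has no eigenvector modulo $\pi$, the vectors $v=(1,0)^{\mathsf T}$ and $Av$ form a basis. A matrix commuting with $A$ is determined by its value on $v$, so it has the form $x+yA$. Thus $T_i$ is the abelian group
$$T_i=\{x+yA:\ x,y\in\mathfrak o_i,\ \ x^2+\tau xy+\delta y^2=1\}.$$

The group $T_1$ is the norm-one group of $\mathbb F_{q^2}$, which is cyclic of order $q+1$. At any solution of the equation, the gradient modulo $\pi$ is $(\tau y,\tau x)\ne0$. Hence each element of $T_i$ has exactly $q$ lifts to $T_{i+1}$. So $|T_i|=(q+1)q^{i-1}$, and $T$ maps onto $T_i$. Consequently
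$$TK_i=\{g\in G: gAg^{-1}\equiv A \bmod \pi^i\},\qquad [G:TK_i]=(q-1)q^{2i-1}. \tag{3}$$

### Step 2. The stabilizer

Let $S$ be the stabilizer of $\psi_A$ in $G$. It contains $H=TK_l$. If $g\in S$, then $gAg^{-1}=A+x$ over $\mathfrak o_l$ for some scalar $x$. Comparing traces and determinants gives
$$2x=0,\qquad x(x+\tau)=0\qquad\text{in }\mathfrak o_l.$$
One of $x$ and $x+\tau$ is a unit, so $x=0$ or $x=-\tau$. The second case requires $2=0$ in $\mathfrak o_l$. By (3),
$$[S:H]\le2,\qquad\text{and}\qquad S=H\ \text{ if } l>e. \tag{4}$$

### Step 3. Every $\xi\in\operatorname{Irr}(H\mid\psi_A)$ has degree $q^{m-2l}$

In a representation affording $\xi$, the group $N$ acts by the scalars $\psi_A$. If $m=2l$, then $H=TN$ acts by commuting operators, so $\xi(1)=1$.

Now let $m=2l+1$. Put
$$U=T\cap K_1,\qquad P=UK_l=H\cap K_1,\qquad Z=UN=TK_{l+1}\cap K_1.$$
Then $H/P\cong T_1$ is cyclic, and $[P:Z]=q^2$ by (3).

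Let $u\in U$ and $h\in K_l$. Since $uhu^{-1}-h\equiv0\bmod\pi^{l+1}$ and $h^{-1}\equiv1\bmod\pi^l$, we have
$$[u,h]-1=(uhu^{-1}-h)h^{-1}=uhu^{-1}-h.$$
So $[u,h]\in N$, and $\psi_A([u,h])=1$ because $u$ commutes with $A$. The action of $U$ therefore commutes with those of $K_l$ and $T$. By Schur's lemma, $Z$ acts by scalars, say through the linear character $\mu$.

Let $\zeta$ be an irreducible constituent of $\xi|_P$. We show that $\zeta$ vanishes outside $Z$. As $P=ZK_l$, it suffices to consider $g=1+\pi^lX\in K_l\setminus Z$. Modulo $\pi$, the matrix $X$ has trace zero, so its diagonal entries are equal. It is not scalar modulo $\pi$, by (3). Hence $X$ has a unit off-diagonal entry $b$.

Let $Y$ have an entry $y\in R$ in the opposite off-diagonal position and zeros elsewhere, and put $h=1+\pi^lY\in K_l$. Then
$$[g,h]=1+\pi^{2l}(XY-YX)=1+\pi^{m-1}by,$$
a scalar matrix. Choose $y$ so that $\psi_A([g,h])=\psi(\pi^{m-1}\tau by)\ne1$. From $g=[g,h]\,hgh^{-1}$ we get $\zeta(g)=\psi_A([g,h])\,\zeta(g)$, so $\zeta(g)=0$.

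Now $1=\langle\zeta,\zeta\rangle=\zeta(1)^2/q^2$, and therefore
$$\zeta=q\mu\ \text{ on }Z,\qquad \zeta=0\ \text{ on }P\setminus Z. \tag{5}$$
In particular, $\zeta$ is the only constituent of $\xi|_P$, so it is $H$-invariant. By (C2), $\xi(1)=\zeta(1)=q$.

### Step 4. Proof of (a) and (b)

By (C1), the characters in $\operatorname{Irr}(G\mid\psi_A)$ are the $\chi=\operatorname{Ind}_S^G\theta$, where $\theta\in\operatorname{Irr}(S)$ lies over some $\xi\in\operatorname{Irr}(H\mid\psi_A)$. By (3) and Step 3, $[G:H]\,\xi(1)=d_m$. By (4), there are three cases.

* If $S=H$, then $\theta=\xi$, so $\chi(1)=d_m$.
* If $[S:H]=2$ and $\xi$ is not $S$-invariant, then $\theta=\operatorname{Ind}_H^S\xi$ by (C1), so $\chi(1)=d_m$.
* If $[S:H]=2$ and $\xi$ is $S$-invariant, then $\theta$ extends $\xi$ by (C2), so $\chi(1)=d_m/2$.

This proves (a). If $m\ge2e+2$, then $l>e$ and only the first case occurs. This proves (b).

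### Step 5. Proof of (c)

Let $R=\mathbb F_q[t]/(t^m)$ with $m$ even. Choose $a\in\mathbb F_q$ with $x^2+x+a$ irreducible, and take
$$A=\begin{pmatrix}0&a\\1&1\end{pmatrix},\qquad w=\begin{pmatrix}1&1\\0&1\end{pmatrix}.$$
Then $wAw^{-1}=A+1$, so $w\in S\setminus H$. Since $A+1$ is the adjugate of $A$, conjugation by $w$ sends every $x+yA$ to its adjugate. It therefore inverts every element of $T$.

A square $(x+yA)^2=x^2+y^2A^2$ involves only even powers of $t$. The matrix $A$ is constant, and $\psi$ sees only the odd power $t^{m-1}$. So $\psi_A$ is trivial on $T^2\cap N$, where $T^2$ is the subgroup of squares in $T$. Hence $\psi_A|_{T\cap N}$ extends to a character $\lambda$ of the abelian group $T$ with $\lambda^2=1$.

Since $T$ fixes $\psi_A$, the formula $\xi(gk)=\lambda(g)\psi_A(k)$, for $g\in T$ and $k\in N$, defines a linear character of $H=TN$. The element $w$ fixes both $\lambda$ and $\psi_A$, so it fixes $\xi$. Thus the third case of Step 4 occurs, and $s_m>0$. ∎

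This completes the proof of Theorem 1.

## 4. Supplement: proof of Theorem 2

The deduction of (2) applies to any two rings with residue field $\mathbb F_q$. Taking $n=2e(\mathfrak o)+1$ there reduces Theorem 2 to the following statement.

**Proposition 5.** *Let $m=2l+1\ge3$. Then $s_m=0$ if $l<e$, and $s_m>0$ if $l=e$.*

*Proof.* Assume $l\le e$, let $A$ be elliptic, and keep the notation of Steps 1–4.

Let $\sigma$ have matrix $\left(\begin{smallmatrix}1&\tau\\0&-1\end{smallmatrix}\right)$ in the basis $v,Av$. It has determinant $-1$ and conjugates $A$ to its adjugate $\tau-A$. The lifting argument of Step 1, started at $(x,y)=(1,0)$, gives a matrix $x+yA$ of determinant $-1$. Then $w=\sigma(x+yA)$ lies in $G$, conjugates $A$ to $\tau-A$, and inverts $T$. Since $2\equiv0\bmod\pi^l$, we have $w\in S\setminus H$. By Step 4, we must decide whether, for some $A$, the element $w$ fixes some $\xi\in\operatorname{Irr}(H\mid\psi_A)$.

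**Case $l<e$.** Suppose $w$ fixes $\xi$. Then $\mu(u)=\mu(u^{-1})$, so $\mu(u^2)=1$, for all $u\in U$.

For any $y\in R$, the scalar $1+\pi^ly$ defines an element of $T_{l+1}$. It lifts to some $u=1+\pi^lY\in U$ with $Y\equiv y\bmod\pi$. As $2\pi^l=0$ in $R$, we get $u^2=1+\pi^{m-1}y^2$. Hence $\psi(\pi^{m-1}\tau y^2)=1$ for all $y$. This is impossible, because every element of $\mathbb F_q$ is a square. So $s_m=0$.

**Case $l=e$.** Here $4R=\pi^{m-1}R$. Choose $c\in R$ whose residue is not of the form $x^2+x$ with $x\in\mathbb F_q$. We claim that the scalar $z=1+4c\in U\cap K_{m-1}$ is not a square in $U$.

Suppose $u^2=z$ with $u\in U$. Write $u=1+\pi^jY$, with $Y\in R[A]$ nonzero modulo $\pi$. Then $Y$ is invertible, because $R[A]$ reduces to a field. If $j<e$, then $u^2-1$ is $\pi^{2j}$ times an invertible matrix, so it is not $4c$. Hence $u=1+2X$ with $X=x+yA$. The condition $\det u=1$ gives $\tau y\equiv\operatorname{tr}X\equiv0\bmod\pi$. Thus $u^2=1+4(x+x^2)\ne z$, which proves the claim.

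We can therefore choose a character $\lambda$ of $U$ with $\lambda^2=1$ and $\lambda(z)\ne1$. Since $\operatorname{tr}(x+yA)\equiv\tau y\bmod\pi^l$, the group $U\cap N$ consists of the scalars $1+\pi^{l+1}x$. On this group,
$$\lambda(1+\pi^{l+1}x)=\psi(\pi^{l+1}a\tau x)=\psi_{aA}(1+\pi^{l+1}x)$$
for some $a\in R$, and $a$ is a unit because $\lambda(z)\ne1$. Replace $A$ by $aA$, keeping the same subgroups and the same $w$. Then $\mu(uk)=\lambda(u)\psi_A(k)$ is a $w$-invariant linear character of $Z=UN$.

Apply Step 3 to any irreducible character of $H$ lying over $\mu$. It shows that (5) defines an $H$-invariant irreducible character $\zeta$ of $P$. By (5), $w$ also fixes $\zeta$. So the group $S/H$ of order two permutes the extensions of $\zeta$ to $H$. There are $q+1$ of these by (C2), and $q+1$ is odd, so one is fixed. Hence $s_m>0$. ∎
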